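\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\MZV}{\mathcal Z}
\newcommand{\Or}{\mathcal O}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dlog}{\,d\log}

\begin{document}
\title{The massless two-point function in Hepp coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Brown's criterion for the Taylor expansion of a primitive massless Feynman integral to consist of multiple zeta values, with an amended ramification condition. The constants of integration are obtained by moving the integration variable past the remaining Schwinger parameters, one at a time. We impose the ramification condition relative to each of these parameters, whereas the original statement imposes it only relative to the last. We do not prove the criterion under the original condition, but we show that every Fubini reducible graph satisfies that condition once a two-loop graph is inserted into its last edge.
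\end{abstract}
\maketitle

\section{Introduction}
Let $\MZV$ be the $\Q$-algebra spanned by $1$ and the multiple zeta values
$$\zeta(n_1,\ldots,n_r)=\sum_{0<k_1<\cdots<k_r}\frac1{k_1^{n_1}\cdots k_r^{n_r}}\ ,\qquad n_i\geq1,\ n_r\geq 2\ .$$
Bierenbaum and Weinzierl \cite{BW} showed that these numbers suffice to expand the massless two-loop two-point function to all orders in the dimensional regulator $\varepsilon$. The main theorem of \cite{Br1} extends this to a criterion at any loop order. It has two hypotheses, both read off from the graph polynomial. \emph{Fubini reducibility} says that the singularities of each partial integral, in the next variable of integration, are rational functions $\sigma$ of the remaining Schwinger parameters. The \emph{ramification condition} restricts the limits of these functions.

\subsection{Results}\label{results}
We prove that if a broken primitive divergent graph $G$ is Fubini reducible and unramified, then every Taylor coefficient of its parametric integral $I(G)$ lies in $\MZV$ (theorem \ref{main}). The variant for roots of unity follows in the same way (\S\ref{ext}).

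In one respect this falls short of the statement printed in \cite[\S4.4]{Br1}. There, a certain iterated limit of $\sigma/\alpha_N$ is required to lie in $\{0,-1,\infty\}$, where $\alpha_N$ is the last Schwinger parameter. We require the same of $\sigma/\alpha_j$ for \emph{each} remaining parameter $\alpha_j$. The class of graphs, the reduction algorithm and the conclusion are unchanged.

The reason for the change is that the printed condition does not control the constants. For general polynomials it admits an integral equal to $\log 2$. For graphs, it can always be satisfied at the cost of multiplying the period by $6\,\zeta(3)$ (proposition \ref{printed}). Read literally, the printed theorem would therefore place $\zeta(3)$ times the period of \emph{every} Fubini reducible graph in $\MZV$, with no condition on its singularities. We neither prove nor disprove that assertion. We check the amended condition for the two-loop graph, but have not repeated the machine computations of \cite{Br1} for larger graphs.

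\subsection{Discussion}
The proof of the criterion is outlined in \cite{Br1}. The theory is developed in \cite{Br2} by means of stratified Morse theory and maps to the moduli spaces $\mathfrak M_{0,n}$, whose periods were determined in \cite{Br3}; see also \cite{BB}. The closest earlier work, and the most elementary treatment we know, is that of Panzer \cite{P1,P2}. It finds the constants by an algorithm for regularized limits of hyperlogarithms whose singular points move and collide. The leading coefficients of all the $\sigma$ enter into it.

These degenerations are the delicate part of both approaches, and the proof below avoids them. Every partial integral has a convergent logarithmic expansion for each ordering of its variables by size. Two orderings which differ by an adjacent transposition are connected by functions of a \emph{single} variable, with fixed singular points $0,-1,\infty$. These expansions carry all the arithmetic, so that polylogarithms in several variables are needed only over $\C$, to locate singularities. Beyond basic analysis and algebra, the only fact quoted in the proof is the classical one that regularized iterated integrals of $dz/z$ and $dz/(1-z)$ from $0$ to $1$ lie in the ring $\MZV$.

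Several ingredients are borrowed. The coordinates of \S\ref{secthepp} are Hepp's \cite{He}, and the factorization of the graph polynomial in them is standard (cf.\ \cite{BEK,Sch}). Our tame functions are an analytic version of Melrose's polyhomogeneous functions, and lemma \ref{push} is an elementary analogue of his push-forward theorem \cite{Me} (see also \cite{DPP}). Section \ref{sectpoly} condenses known arguments: Chen's linear independence of iterated integrals \cite{Ch}, the construction of primitives from Arnold's relation \cite{Br3,BB}, and Brown's use of Fubini's theorem. Transporting constants along the edges of a polytope by Drinfeld's associator is familiar for the associahedron \cite{Br3}. What appears to be new is to do this directly on the permutohedron of orderings of the Schwinger parameters.

\subsection{Plan of the paper}
The theorem is stated in \S\ref{sectred}. We construct the expansions of the partial integrals in \S\ref{secthepp}, bound their singularities in \S\ref{sectpoly}, and finish the proof in \S\ref{sectproof}. The last section, which the proof does not use, treats the wheel with three spokes and the printed ramification condition.

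\section{Parametric representations and reduction of polynomials}\label{sectred}
Let $G$ be \emph{broken primitive divergent}. This means that joining its two external legs gives a connected graph $\widetilde G$ which is \emph{primitive divergent}: it has $h$ loops and $N=2h$ edges, and every non-empty proper set of edges $\gamma$, with loop number $h_\gamma$, satisfies $|\gamma|>2h_\gamma$. Let $U=\sum_T\prod_{e\notin T}\alpha_e$, summed over the spanning trees of $\widetilde G$. The integral to be expanded is
\begin{equation}\label{IG}
I(G)=\int_{\alpha_N=1}\frac{\prod_{i=1}^N\alpha_i^{n_i\varepsilon}}{U^{2-\varepsilon}}\,d\alpha_1\cdots d\alpha_{N-1}\ ,\qquad n_i\in\Z\ ,\quad \sum_i n_i=-h\ ,
\end{equation}
taken over all $\alpha_i>0$. It is projective, so we may number the edges as we please.

\subsection{The Fubini reduction algorithm}
Polynomials are taken up to scalars, and constants and single variables are discarded. Let $S$ be a finite set of irreducible polynomials over $\Q$. It is \emph{linear} in $\alpha_e$ if each $f\in S$ has the form $a_f\alpha_e+b_f$, with $a_f,b_f$ free of $\alpha_e$. In that case $S_{(e)}$ denotes the set of irreducible factors of the non-zero polynomials among
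$$a_f\ ,\qquad b_f\ ,\qquad a_fb_g-a_gb_f\qquad(f,g\in S)\ .$$
Let $S_\emptyset$ be the set of irreducible factors of $U$. For a non-empty set of edges $K$, put
\begin{equation}\label{SK}
S_K=\bigcap_e\,(S_{K\setminus e})_{(e)}\ ,
\end{equation}
where $e\in K$ runs over the edges for which $S_{K\setminus e}$ is defined and linear in $\alpha_e$. If there are none, $S_K$ is undefined. We call $G$, or $\widetilde G$, \emph{Fubini reducible} for a numbering of the edges if $S_{\{1,\ldots,k-1\}}$ is linear in $\alpha_k$ for all $1\leq k<N$.

These polynomials are homogeneous, so setting $\alpha_N=1$ commutes with the construction for $K\subseteq\{1,\ldots,N-1\}$. We set $\alpha_N=1$ until the end of \S\ref{sectproof}.

\subsection{The ramification condition}
Let $\Sigma_k$ be the set of roots in $\alpha_k$ of the polynomials in $S_{\{1,\ldots,k-1\}}$. For a rational function $\rho$ of the later variables, write
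$$\Lim\rho=\lim_{\alpha_{N-1}\to0}\cdots\lim_{\alpha_{k+1}\to0}\rho\ .$$
If the numerator and denominator of $\rho$ have the same lexicographically lowest monomial, this is the ratio of its coefficients. Otherwise it is $0$ or $\infty$.

\begin{defn}\label{unram}
A Fubini reducible graph is \emph{unramified} if, for the same numbering,
\begin{equation}\label{ram}
\Lim(\sigma/\alpha_j)\in\{0,-1,\infty\}\qquad\hbox{for all }1\leq k<j\leq N\hbox{ and }\sigma\in\Sigma_k\ .
\end{equation}
\end{defn}

The condition printed in \cite[\S4.3]{Br1} is the case $j=N$. Note that $(\ref{ram})$ holds for a given $k$ whenever all non-zero coefficients occurring in $S_{\{1,\ldots,k-1\}}$ equal $1$.

\subsection{The main theorem}
\begin{thm}\label{main}
Let $G$ be broken primitive divergent, Fubini reducible, and unramified in the sense of definition \ref{unram}. Then all Taylor coefficients of $I(G)$ at $\varepsilon=0$ lie in $\MZV$.
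\end{thm}

\section{Expansions in Hepp coordinates}\label{secthepp}
Consider a subset of the variables $\alpha_e>0$ which includes $\alpha_N=1$. To an ordering $\pi=(y_1,\ldots,y_n)$ of this subset we attach the \emph{Hepp coordinates} $t_i=y_i/y_{i+1}$, for $1\leq i<n$. Each $y_i$ is a Laurent monomial in them.

\begin{defn}
A function on $(0,\infty)^{n-1}$ is \emph{tame at} $t^0\in[0,\infty)^{n-1}$ if, near $t^0$, it is a polynomial in the $t_i^{-1}$ and $\log t_i$ whose coefficients are analytic at $t^0$. A function of the $y_i$ is \emph{tame} if, in the coordinates of each ordering, it is tame at every $t^0$. Its \emph{expansion at $\pi$} is the unique series $\sum c_{m,l}\,t^m\log^lt$, in multi-index notation, which represents it near $t=0$.
\end{defn}

\begin{lem}\label{start}
Let $\Lambda=\log U+\sum n_i\log\alpha_i$ and $F_\emptyset=\Lambda^\nu/(\nu!\,U^2)$. Then $F_\emptyset$ is tame and integrable, its expansions have rational coefficients, and its integral is the coefficient of $\varepsilon^\nu$ in $I(G)$.
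\end{lem}

\begin{proof}
Order all the variables as $(y_1,\ldots,y_N)$, and let $\gamma_i$ consist of the first $i$ edges. The monomial of a spanning tree $T$ is $y_N^h\prod t_i^{|\gamma_i\setminus T|}$, and $|\gamma_i\setminus T|\geq h_{\gamma_i}$. Equality holds for all $i$ for exactly one tree, obtained by running through the edges in order and keeping those which do not close a loop. Hence
$$U=y_N^h\prod_i t_i^{h_{\gamma_i}}\,u(t)\ ,$$
where $u$ is a polynomial with non-negative integer coefficients and $u(0)=1$. This proves tameness and rationality. Furthermore,
\begin{equation}\label{power}
\frac{d\alpha_1\cdots d\alpha_{N-1}}{U^2}=\frac1{u^2}\prod_{i=1}^{N-1}t_i^{\,i-2h_{\gamma_i}}\,\frac{dt_i}{t_i}\ ,
\end{equation}
and $i-2h_{\gamma_i}\geq1$. The cubes $0<t_i\leq1$ of the $N!$ orderings cover the domain of integration, and on each of them $\Lambda=O(1+\sum|\log t_i|)$. So $e^{|\varepsilon\Lambda|}/U^2$ is integrable for small $\varepsilon$, and $(\ref{IG})$ may be expanded under the integral sign.
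\end{proof}

Now let $x$ be a further variable. Given $\pi=(y_1,\ldots,y_n)$, put
$$\pi_j=(y_1,\ldots,y_j,x,y_{j+1},\ldots,y_n)\ ,\qquad 0\leq j\leq n\ .$$

\begin{lem}\label{push}
Let $F(x,y)$ be tame and integrable. Then
\begin{equation}\label{HJ}
H(x,y)=\int_0^xF\,dx\qquad\hbox{and}\qquad J(y)=\int_0^\infty F\,dx
\end{equation}
converge everywhere and are tame. The coefficients of $H$ at $\pi_0$ are $\Q$-linear combinations of those of $F$ at $\pi_0$. The coefficients of $J$ at $\pi$ are among those of $H$ at $\pi_n$.
\end{lem}

\begin{proof}
Fix $\pi$, with coordinates $s_i=y_i/y_{i+1}$. The coordinates of $\pi_j$ are
$$p=y_j/x\ ,\qquad q=x/y_{j+1}\ ,\qquad z=(s_i)_{i\neq j}\ .$$
Here $p$ is to be omitted if $j=0$, and $q$ if $j=n$; otherwise $s_j=pq$. In all cases, a function which is tame in $s$ is tame in $(p,q,z)$. Write $xF=\phi(p,q,z)$, and note that $x\partial_x=q\partial_q-p\partial_p$. We make two observations.

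(a) For a constant $\lambda>0$, the function
$$\int_{\lambda y_j}^xF\,dx=\int_p^{1/\lambda}\phi(v,pq/v,z)\,\frac{dv}v$$
is tame at every point where $p>0$. Indeed, $v$ stays in a compact subset of $(0,\infty)$. Cut this into finitely many intervals, on each of which the integrand is a polynomial in the inverses and logarithms of $p,q,z$, with coefficients analytic in $(v,p,q,z)$, and integrate the coefficients. Symmetrically, $\int_{\lambda y_{j+1}}^xF\,dx$ is tame wherever $q>0$.

(b) Near any point with $p=q=0$, termwise integration in $p,q$ gives a tame solution of $x\partial_x\Psi=\phi$. Indeed, on $p^aq^bP(\log p,\log q)$ the operator $x\partial_x$ acts by
$$P\longmapsto(b-a+\partial_{\log q}-\partial_{\log p})\,P\ .$$
For $a\neq b$ this is invertible on polynomials of bounded degree, and the inverse is bounded independently of $a,b$. For $a=b$ it has a fixed right inverse which raises the degree by one. So the series for $\Psi$ converges. These inverses are defined over $\Q$.

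Since $F$ is integrable in $x$ for almost all $y$, only positive powers of $q$ occur in $\phi$ when $j=0$, and only positive powers of $p$ when $j=n$. Therefore $(\ref{HJ})$ converges everywhere. For $j=0$ we have $H=\Psi$ near $q=0$, which gives the statement about $\pi_0$. By (a), with $\lambda$ small, $H$ is tame at all points of this chart.

Suppose that $H$ is tame in the chart of $\pi_{j-1}$. Setting $q=1$ there shows that $H(y_j,y)$ is tame in $s$. Pass to the chart of $\pi_j$. By (a), $H$ is tame where $p>0$. Near a point with $p=q=0$, the difference $H-\Psi$ depends only on $s$, and we see that it is tame by giving $p$ a small constant value. So $H$ is tame near that point. If $j<n$, it follows that $H(\lambda y_{j+1},y)$ is tame there for small $\lambda$, and (a) covers the remaining points $p=0$, $q>0$. By induction on $j$, the function $H$ is tame.

Finally, for $j=n$ we have $H=J+\Psi$ near $p=0$, where $\Psi$ contains only positive powers of $p$. Thus $J$ is the part of $H$ of degree $0$ in $p$.
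\end{proof}

For $K\subseteq\{1,\ldots,N-1\}$, let $F_K$ be the integral of $F_\emptyset$ over the variables $\alpha_e$, $e\in K$. By lemma \ref{push} and Fubini's theorem, $F_K$ is tame, integrable, and independent of the order of integration.

\section{Polylogarithms and primitives}\label{sectpoly}
\subsection{Polylogarithms with given singularities}
Let $S$ be a finite set of non-zero Laurent polynomials over $\C$. Let $S^*$ consist of the variables and the irreducible factors over $\C$ of the elements of $S$. Write $X_S$ for the complement of the zeros of $S^*$, and $\Or(S)$ for the ring of rational functions which are regular on $X_S$.

\begin{defn}
Put $W_{-1}(S)=0$. A holomorphic germ $g$ on $X_S$ lies in $W_r(S)$ if
$$dg=\sum_{f\in S^*}g_f\dlog f\qquad\hbox{with }g_f\in W_{r-1}(S)\ .$$
Let $W(S)=\bigcup_rW_r(S)$, and let $L(S)$ be the $\Or(S)$-module it spans.
\end{defn}

By induction on $r$, these germs continue along every path in $X_S$ and remain in $W_r(S)$. So if an analytic function on a connected domain has one germ in $L(S)$, then all its germs at points of $X_S$ are in $L(S)$, and we say that the function belongs to $L(S)$. By the Leibniz rule, $F_\emptyset\in L(S_\emptyset)$.

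Write the variables as $(x,y)$. Let $\ini_xS$ be the set of lowest non-zero coefficients, with respect to $x$, of the elements of $S$.

\begin{lem}\label{expand}
Let $F\in L(S)$ and $y^0\in X_{\ini_xS}$. For small $x$ and $y$ near $y^0$, each branch of $F$ is a polynomial in $x^{-1}$ and $\log x$ with coefficients holomorphic at $(0,y^0)$, and
$$F=\sum_{m,l}F_{m,l}(y)\,x^m\log^lx\qquad\hbox{with }F_{m,l}\in L(\ini_xS)\ .$$
If $F\in W_r(S)$, then only $m\geq0$ occur, and $F_{0,0}\in W_r(\ini_xS)$.
\end{lem}

\begin{proof}
Elements of $\Or(S)$ have Laurent expansions with coefficients in $\Or(\ini_xS)$, so it suffices to treat $g\in W_r(S)$. By induction on $r$, the function $\partial_xg=\sum g_f\,\partial_x\log f$ has an expansion of the stated kind with $m\geq-1$. Termwise integration gives all terms of $g$ except $g_{0,0}(y)$. Taking constant terms in the $dy$-components of $dg$ gives
$$dg_{0,0}=\sum_{f\neq x}(g_f)_{0,0}\dlog f(0,y)\ ,$$
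so that $g_{0,0}\in W_r(\ini_xS)$.
\end{proof}

\begin{lem}\label{inter}
$L(S)\cap L(T)=L(S^*\cap T^*)$.
\end{lem}

\begin{proof}
Let $\omega_i$ be rational functions, or rational $1$-forms, which are linearly independent over $\C$. We claim that a relation $\sum g_i\,\omega_i=0$ with $g_i\in W_r(S\cup T)$ forces all $g_i=0$. If $M$ is continuation along a loop, then $M-1$ maps $W_r$ to $W_{r-1}$, because it commutes with $d$ and kills constants. Applying $M-1$ to the relation, and using induction on $r$, we find that the $g_i$ are single-valued. On any line meeting $X_{S\cup T}$, they grow at most like a power of a logarithm at each puncture, including $\infty$, by lemma \ref{expand}. Hence they are constant, and so they vanish.

The forms $d\log f$, for $f\in S^*\cup T^*$, are linearly independent. By the claim, the $g_f$ are determined by $g$, and induction gives $W_r(S)\cap W_r(T)=W_r(S^*\cap T^*)$. Unique factorization gives $\Or(S)\cap\Or(T)=\Or(S^*\cap T^*)$. By the claim again, $L(S\cup T)=\Or(S\cup T)\otimes_\C W(S\cup T)$, and tensor products of subspaces are intersected factor by factor.
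\end{proof}

\subsection{Existence of primitives}
\begin{lem}\label{prim}
Let $S$ be as in \S\ref{sectred} and linear in $x=\alpha_e$. Put $S'=S_{(e)}$ and $T=S\cup S'$. If $F\in L(S)$ is tame and integrable, then the integrals $(\ref{HJ})$ satisfy $H\in L(T)$ and $J\in L(S')$.
\end{lem}

\begin{proof}
Let $\Sigma$ consist of $0$ and the roots in $x$ of the elements of $S$. By the definition of $S'$, differences of distinct elements of $\Sigma$ are units in $\Or(S')$. Each element of $T^*$ is such a unit, possibly multiplied by one factor $x-\sigma$ with $\sigma\in\Sigma$. We work near $x=0$, using lemma \ref{expand}, and write $\int$ for the primitive in $x$ whose $(0,0)$-coefficient vanishes. Thus $H=\int F$.

We first show by induction on $r$ that
\begin{equation}\label{pure}
g\in W_r(T)\ ,\ \sigma\in\Sigma\quad\Longrightarrow\quad \eta=\int\frac{g}{x-\sigma}\in W_{r+1}(T)\ .
\end{equation}
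The forms $\theta_\sigma=d\log(x-\sigma)$ satisfy $\theta_\tau\wedge\theta_\sigma=(\theta_\tau-\theta_\sigma)\wedge d\log(\sigma-\tau)$ for $\tau\neq\sigma$. Therefore
$$dg\wedge\theta_\sigma=\sum_{\tau\in\Sigma,\ v\in S'^*}g_{\tau,v}\,\theta_\tau\wedge d\log v\ ,\qquad g_{\tau,v}\in W_{r-1}(T)\ .$$
By induction, $\eta_v=\sum_\tau\int g_{\tau,v}/(x-\tau)$ lies in $W_r(T)$. Consider
$$\omega=d\eta-g\,\theta_\sigma+\sum_v\eta_v\dlog v\ ,\qquad d\omega=\sum_v\Big(d\eta_v-\sum_\tau g_{\tau,v}\,\theta_\tau\Big)\wedge d\log v\ .$$
Neither form contains $dx$, so $\omega$ is independent of $x$. It thus equals its $(0,0)$-coefficient, which is $-g_{0,0}\dlog\sigma$ if $\sigma\neq0$, and zero otherwise. Since $g_{0,0}\in W_r(S')$, solving for $d\eta$ proves $(\ref{pure})$.

By partial fractions, any $\rho\in\Or(T)$ equals $\partial_x\rho_1+\sum c_\sigma/(x-\sigma)$, with $\rho_1\in\Or(T)$ and $c_\sigma\in\Or(S')$. For $g\in W_r(T)$ we obtain
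$$\int\rho g=\rho_1g-(\rho_1g)_{0,0}-\int\rho_1\,\partial_xg+\sum_\sigma c_\sigma\int\frac g{x-\sigma}\ .$$
This lies in $L(T)$ by lemma \ref{expand}, induction on $r$, and $(\ref{pure})$. Hence $H\in L(T)$.

Finally, $J$ is the $(0,0)$-coefficient of $H$ in the variable $1/x$. The leading coefficients of the elements of $T$ are units in $\Or(S')$, so $J\in L(S')$ by lemma \ref{expand}.
\end{proof}

\begin{cor}\label{fubini}
If $K\subseteq\{1,\ldots,N-1\}$ and $S_K$ is defined, then $F_K\in L(S_K)$.
\end{cor}

\begin{proof}
By induction on $|K|$ and lemma \ref{prim}, the function $F_K=\int_0^\infty F_{K\setminus e}\,d\alpha_e$ lies in $L((S_{K\setminus e})_{(e)})$ for each $e$ occurring in $(\ref{SK})$. Distinct irreducible polynomials over $\Q$ have no common factor over $\C$, so we conclude by lemma \ref{inter}.
\end{proof}

\section{The constants of integration}\label{sectproof}
\subsection{Multiple zeta values}
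\begin{lem}\label{one}
Let $\varphi\in L(\{\xi+1\})$ be a function of one variable $\xi>0$. If its expansion at $\xi=0$ has coefficients in $\MZV$, then so does its expansion at $\xi=\infty$.
\end{lem}

\begin{proof}
For words $w$ in the letters $c\in\{0,-1\}$, define the hyperlogarithms $\ell_\emptyset=1$ and $\ell_{cw}=\int\ell_w/(\xi-c)$. By induction on $r$, they span $W(\{\xi+1\})$ over $\C$. Their expansions at $0$ have rational coefficients.

Their expansions at $\infty$ have coefficients in $\MZV$. By termwise integration, it suffices to check this for the constant terms. The substitution $z=\xi/(1+\xi)$ turns $d\xi/\xi$ and $d\xi/(\xi+1)$ into $dz/z+dz/(1-z)$ and $dz/(1-z)$. It satisfies $z\sim\xi$ at $0$ and $1-z\sim1/\xi$ at $\infty$. So the constant terms are sums of regularized iterated integrals of $dz/z$ and $dz/(1-z)$ from $0$ to $1$. These lie in $\MZV$: the convergent ones are multiple zeta values, and the others reduce to them by the shuffle product (see \cite{LM}).

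Now write $\varphi=\sum c_i\,\rho_i\,\ell_{w_i}$, with $c_i\in\C$ and $\rho_i\in\Q(\xi)$. Choose a $\Q$-linear projection $\lambda:\C\to\MZV$. The expansion of $\sum\lambda(c_i)\,\rho_i\,\ell_{w_i}$ at $0$ is obtained by applying $\lambda$ to that of $\varphi$, which leaves it unchanged. So this function equals $\varphi$, and its coefficients at $\infty$ lie in $\MZV$.
\end{proof}

\subsection{Proof of the main theorem}
We show by induction on $k$ that the expansion of $F_{\{1,\ldots,k-1\}}$ at the ordering $(\alpha_k,\ldots,\alpha_N)$ has coefficients in $\MZV$. For $k=1$ this is lemma \ref{start}. For $k=N$ the function is a constant, namely the coefficient of $\varepsilon^\nu$ in $I(G)$, and the statement is theorem \ref{main}.

Assume it for some $k<N$. Put $F=F_{\{1,\ldots,k-1\}}$, $S=S_{\{1,\ldots,k-1\}}$, and
$$x=\alpha_k\ ,\qquad\pi=(y_1,\ldots,y_n)=(\alpha_{k+1},\ldots,\alpha_N)\ ,\qquad s_i=y_i/y_{i+1}\ .$$
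By corollary \ref{fubini} and lemma \ref{prim}, the primitive $H$ belongs to $L(T)$, where $T=S\cup S_{(k)}$. By lemma \ref{push}, $H$ is tame, its coefficients at $\pi_0$ lie in $\MZV$, and it suffices to prove the same at $\pi_n$. We pass from $\pi_{j-1}$ to $\pi_j$.

Use the coordinates $s_1,\ldots,s_{n-1}$ and $\xi=x/y_j$. In the notation of lemma \ref{push}, with the same omissions at the two ends,
\begin{equation}\label{charts}
(p,q)=(s_{j-1}/\xi,\ \xi)\ \hbox{ for }\pi_{j-1}\ ,\qquad(p,q)=(1/\xi,\ \xi s_j)\ \hbox{ for }\pi_j\ .
\end{equation}
Since $H$ is tame, near each point with $s=0$ and $0<\xi<\infty$ we have
$$H=\sum_{m,l}H_{m,l}(\xi)\,s^m\log^ls\ .$$
By uniqueness, the $H_{m,l}$ are analytic functions on all of $(0,\infty)$. Substituting $(\ref{charts})$ into the expansion of $H$ at $\pi_{j-1}$ gives their expansions at $\xi=0$. Substituting it into the expansion at $\pi_j$ gives their expansions at $\xi=\infty$. Both substitutions are invertible monomial changes of coordinates, so they and their inverses preserve the property of having coefficients in $\MZV$. By lemma \ref{one}, it only remains to show that $H_{m,l}\in L(\{\xi+1\})$.

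A monomial change of coordinates does not alter $L(T)$. Apply lemma \ref{expand} to the variables $s_1,\ldots,s_{n-1}$ in turn. This gives
$$H_{m,l}\in L(\ini_{s_{n-1}}\cdots\ini_{s_1}T)\ .$$
The exponent of $s_i$ in $\prod y_\mu^{d_\mu}$ is $d_1+\cdots+d_i$, so the lexicographic orders on monomials in $s$ and in $y_1,\ldots,y_{n-1}$ agree. An element of $T$ which is free of $x$ contributes a constant. Any other element is $ax+b=ay_j\,\xi+b$, with $\sigma=-b/a\in\Sigma_k$. If $ay_j$ and $b$ have different lowest monomials, it contributes a multiple of $1$ or $\xi$. Otherwise it contributes a multiple of $\xi-c$, where $c=\Lim(\sigma/y_j)\neq0,\infty$. By $(\ref{ram})$, $c=-1$. This completes the proof. \qed

\subsection{Extensions}\label{ext}
The ramification condition was used only in the last line. Let $G$ be any Fubini reducible graph, where we may now factorize over a subfield $\Bbbk\subseteq\C$. Let $C$ be the set of values of $\Lim(\sigma/\alpha_j)$ other than $0$ and $\infty$. Continue the $\ell_w$, for words in $C\cup\{0\}$, just above the positive real axis, and let $R$ be the $\Bbbk$-algebra generated by their constant terms at $\infty$. Lemma \ref{one} holds for $L(\{\xi-c:c\in C\})$, with $\Bbbk$ and $R$ in place of $\Q$ and $\MZV$. Hence all Taylor coefficients of $I(G)$ lie in $R$.

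Suppose that $(-c)^p=1$ for all $c\in C$, and let $\MZV^p$ be the $\Q$-algebra of convergent multiple polylogarithms at $p^{\rm th}$ roots of unity. The path from $0$ to $\infty$ can be composed of radial segments from $0$ to the points $c$, their images under $\xi\mapsto1/\xi$, and small arcs about the punctures through angles in $\pi\Q$. Regularized iterated integrals along the segments lie in $\MZV^p$, and those along the arcs lie in $\Q[i\pi]$. So $R\subseteq\Bbbk\cdot\MZV^p[i\pi]$.

For $\Bbbk=\Q$, either $C\subseteq\{-1\}$ and theorem \ref{main} applies, or $C\subseteq\{\pm1\}$ and $p$ is even. In the second case the Taylor coefficients are real elements of $\MZV^2+i\pi\MZV^2$, and so lie in $\MZV^2\subseteq\MZV^p$. This is the second criterion of \cite[\S4.4]{Br1}, amended in the same way as the first.

\section{The wheel with three spokes}
\subsection{The Fubini reduction algorithm}\label{wheel}
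The wheel with three spokes has graph polynomial $\beta_0A+B$, where
\begin{align*}
A&=(\beta_1+\beta_5)(\beta_2+\beta_3)+\beta_4(\beta_1+\beta_2+\beta_3+\beta_5)\ ,\\
B&=\beta_4(\beta_1+\beta_2)(\beta_3+\beta_5)+\beta_1\beta_2(\beta_3+\beta_5)+\beta_3\beta_5(\beta_1+\beta_2)\ .
\end{align*}
Let $Q_E$ be the sets obtained by applying $(\ref{SK})$ to $Q_\emptyset=\{A,B\}$, and put $\psi=\beta_3\beta_4+\beta_3\beta_5+\beta_4\beta_5$. Then
\begin{align*}
Q_{\{1\}}&=\{\beta_2+\beta_3+\beta_4,\ \psi,\ \psi+\beta_2\beta_5,\ \psi+\beta_2(\beta_3+\beta_5),\ \psi+\beta_2(\beta_4+\beta_5)\}\ ,\\
Q_{\{1,2\}}&=\{\beta_3+\beta_4,\ \beta_3+\beta_5,\ \beta_4+\beta_5,\ \psi\}\ ,\\
Q_{\{1,3\}}&=\{\beta_2+\beta_4,\ \beta_4+\beta_5,\ \beta_2+\beta_4+\beta_5,\ \beta_2\beta_4+\beta_2\beta_5+\beta_4\beta_5\}\ .
\end{align*}
Reducing $Q_{\{1\}}$ in $\beta_2$ also produces $\beta_3-\beta_4$. Reducing it in $\beta_3$ also produces $\chi=\beta_2\beta_4+\beta_2\beta_5+\beta_4^2$ and $\chi+2\beta_4\beta_5$. These do not survive the intersection with the reductions in the opposite order, which are obtained from the symmetries $(12)(35)$ and $(13)(25)$ of $A$ and $B$. Finally,
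$$Q_{\{1,2,3\}}\subseteq\{\beta_4+\beta_5,\ \beta_4-\beta_5\}\cap\{\beta_4+\beta_5,\ \beta_4^2+\beta_4\beta_5+\beta_5^2\}=\{\beta_4+\beta_5\}\ .$$

Reduction preserves inclusions. So if a graph has $S_K\subseteq\{A,B\}$, then $S_{K\cup E}\subseteq Q_E$ whenever $Q_E$ is defined. Its reduction in the order $\beta_1,\ldots,\beta_5$ is then linear at each step, with all non-zero coefficients equal to $1$. For the wheel itself, take $K=\{0\}$. Theorem \ref{main} applies, and we recover the result of \cite{BW}.

\subsection{The printed ramification condition}
Consider first the set $\{\alpha_1+2\alpha_2,\ \alpha_2+\alpha_3\}$, with $\alpha_3=1$. It is Fubini reducible, with $\Sigma_1=\{-2\alpha_2\}$ and $\Sigma_2=\{-1\}$, so $(\ref{ram})$ holds for $j=N=3$. Nevertheless
$$\int_0^\infty\!\!\int_0^\infty\frac{2\alpha_2\log\alpha_1\ d\alpha_1\,d\alpha_2}{(\alpha_1+2\alpha_2)^2(\alpha_2+1)^2}=\int_0^\infty\frac{\log(2\alpha_2)\,d\alpha_2}{(\alpha_2+1)^2}=\log2\ .$$
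The factor $2$ is detected by $\Lim(\sigma/\alpha_2)$, but not by $\Lim(\sigma/\alpha_3)$. The same loss of information occurs for graphs. For a primitive divergent graph $\Gamma$, let $P(\Gamma)$ be its period, that is, the value of $(\ref{IG})$ at $\varepsilon=0$.

\begin{prop}\label{printed}
Let $\Gamma$ be primitive divergent and Fubini reducible. Form $\Gamma'$ by gluing the last edge of $\Gamma$ to the edge $0$ of the wheel with three spokes, and deleting the glued edge. Then $\Gamma'$ is primitive divergent, is Fubini reducible in the order $\alpha_1,\ldots,\alpha_{N-1},\beta_1,\ldots,\beta_5$, and satisfies the ramification condition of \cite[\S4.3]{Br1}. Moreover, $P(\Gamma')=6\,\zeta(3)\,P(\Gamma)$.
\end{prop}

\begin{proof}
Sorting spanning trees by whether they connect the ends of the glued edge inside the wheel gives $U_{\Gamma'}=A\cdot U_\Gamma(\alpha_1,\ldots,\alpha_{N-1},B/A)$. By homogeneity, the integral of $U_{\Gamma'}^{-2}$ over the $\alpha_i$ is $P(\Gamma)/(AB)$. The integral of $1/(AB)$ is the period $6\,\zeta(3)$ of the wheel (see \cite[\S7]{Br1}). Since $\Gamma'$ has $N+4$ edges, $h+2$ loops and a finite period, $(\ref{power})$ shows that it is primitive divergent.

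Let $S_K$ and $S'_K$ be the homogeneous sets $(\ref{SK})$ of $\Gamma$ and $\Gamma'$, for $K\subseteq\{1,\ldots,N-1\}$. We claim that if $S_K$ is defined, then so is $S'_K$, and each of its elements is $A$, $B$, or a factor of the numerator of $f|_{\alpha_N=B/A}$ for some $f\in S_K$. This follows by induction on $|K|$ from two facts. First, the substitution commutes with taking coefficients and resultants in $\alpha_e$. Second, the numerators obtained from coprime polynomials share no irreducible factor except possibly $A$. Indeed, the fibres of $(\alpha,\beta)\mapsto(\alpha,B/A)$ on $A\neq0$ all have the same dimension, so a set of codimension two has preimage of codimension two.

Thus the first $N-1$ steps for $\Gamma'$ are linear, and their roots are among the $\sigma|_{\alpha_N=B/A}$, where $\sigma$ is a root for $\Gamma$. Each $\sigma$ is homogeneous of degree one, so the limits in the $\alpha_i$ give $0$, $\infty$, or a constant multiple of $B/A$. But $B/A$ vanishes at $\beta_1=\beta_2=0$, so the full limit is $0$ or $\infty$. Finally, $S_{\{1,\ldots,N-1\}}$ is empty. Hence $S'_{\{1,\ldots,N-1\}}\subseteq\{A,B\}$, and \S\ref{wheel} deals with the remaining steps.
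\end{proof}

The printed condition on $\Gamma'$ therefore imposes nothing on the singularities of $\Gamma$, as asserted in \S\ref{results}.

\end{document}
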